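\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bG}{\mathbf{G}}
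\newcommand{\bH}{\mathbf{H}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\btheta}{\bm{\theta}}
\newcommand{\bphi}{\bm{\phi}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\bXi}{\bm{\Xi}}
\newcommand{\bDelta}{\bm{\Delta}}

\begin{document}

\title{The minimax learning curve for linear regression from queries\\ and the efficiency of Hebbian learning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Hebbian learning rule for linear regression sees each training sample only through two adaptively chosen residuals. Schmidt-Hieber and Koolen found the minimax rate in this query model up to a factor $\log^2(d)$, for sample sizes $k\gtrsim d^2\log(d)$, where $d$ is the dimension. We determine the minimax risk for all sample sizes, including the leading constant. For standard normal design, noise variance $\sigma^2$ and regression vectors of norm at most $R$, the number of samples needed to reach mean squared error $\delta<R^2$ is, up to rounding,
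\[
\Big(\frac89+O(d^{-1/4})\Big)\,d^2\Big(\log\frac{R^2}{\delta}+\frac{\sigma^2}{\delta}-\frac{\sigma^2}{R^2}\Big),
\]
uniformly in $R,\sigma,\delta$. The optimally tuned Hebbian rule obeys the same formula with $2$ in place of $8/9$, and its bound for general designs needs no logarithmic factor. We also obtain the sharp constants for $m=o(d)$ queries per sample and for nonadaptive queries. The lower bound controls the growth of Fisher information through Hardy's inequality on a sequence of subspheres.
\end{abstract}

\paragraph{Keywords:} Hebbian learning, zeroth-order optimization, linear regression model, exact minimax constants, van Trees inequality, Hardy inequality.

\textbf{MSC 2020:} Primary: 62L20; secondary: 62C20, 62J05

\section{Introduction}

A synapse has no access to the gradient of a loss. It can respond to its own fluctuations and to a global reward signal. For this reason, Hebbian learning has been modelled as a zeroth-order optimization method \cite{SH23}. This raises two statistical questions. How many samples does such a rule need, and could a different method do better with the same feedback?

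Schmidt-Hieber and Koolen \cite{SK23} posed these questions for the linear regression model with $d$ parameters. In their query model, a sample $(\bX,Y)$ is accessible only through two residuals $Y-\bX^\top\bv$ and $Y-\bX^\top\bv'$, with $\bv,\bv'$ chosen on the basis of earlier rounds. They showed that after $k\gtrsim d^2\log(d)$ rounds a Hebbian rule has excess risk of order $\sigma^2d^2\log^2(d)/k$, plus a term for the initial error. They also proved a lower bound of order $R^2\wedge \sigma^2d^2/k$ for $k\geq d^2$, over a ball of radius $R$. Later work on the related forward gradient method reached the rate $d^2/k$ without logarithms \cite{DSH24}. These results leave the constant open. They also do not describe the long initial phase in which the error far exceeds the noise level, and it was asked in \cite{BSH24} whether this phase can be avoided.

We show that the minimax risk is governed, at all sample sizes, by the differential equation
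\begin{align}
    r'(t)=-\frac{r(t)^2}{\sigma^2+r(t)},\qquad r(0)=R^2.
    \label{eq.ode}
\end{align}
For standard normal design, the minimax risk after $k$ rounds equals
\[
    r\Big(\Big(\frac98+O(d^{-1/4})\Big)\frac{k}{d^2}\Big),
\]
uniformly in $k,R,\sigma$. The optimally tuned Hebbian rule follows the same curve with $1/2$ in place of $9/8$. It is therefore rate optimal from the first round on, and its asymptotic efficiency is $4/9$. The initial phase cannot be avoided by any query strategy.

The main work is in the lower bound. A query becomes more informative as it approaches the true parameter, so the information per round has no useful a priori bound if $\sigma\ll R$. We bound it by the information that has already been collected. To obtain the sharp constant, we also have to discard the information about the distance between the parameter and the current estimate. This information is of leading order, but it does not help to locate the parameter.

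Section \ref{sec.ub} introduces the update rule and the query model and gives the upper bounds. The matching lower bound is in Section \ref{sec.lb}. Section \ref{sec.na} treats nonadaptive queries, and Section \ref{sec.lit} discusses related work. The proofs are in the Appendix.

{\bf Notation:} We write $\|\cdot\|$ for the Euclidean and the spectral norm, and $\be_1,\ldots,\be_d$ for the standard basis. Symmetric matrices are compared in the Loewner order. Unless stated otherwise, $c$ and $C$ are positive universal constants that may change from line to line.

\section{Upper bounds}
\label{sec.ub}

\subsection{The Hebbian update rule}

Let $(\bX_k,Y_k)$, $k\geq1$, be i.i.d.\ copies of a pair $(\bX,Y)$ with
\[
    Y=\bX^\top\btheta^\star+\eps,\qquad \eps\sim\mN(0,\sigma^2)\ \text{independent of }\bX,\quad \sigma>0.
\]
Set $Q:=\E[\bX\bX^\top]$ and $L_k(\btheta):=(Y_k-\bX_k^\top\btheta)^2$. The rule studied in \cite{SK23} starts from a vector $\btheta_0$ that is independent of the data and iterates
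\begin{align}
    \btheta_k=\btheta_{k-1}+\alpha_k\big(L_k(\btheta_{k-1}+\bU_k)-L_k(\btheta_{k-1}+\bU_k')\big)\big(e^{-\bU_k}-e^{\bU_k}\big).
    \label{eq.hebb}
\end{align}
Here the $\alpha_k$ are deterministic learning rates, the perturbations $\bU_k,\bU_k'$ are independent and uniform on $[-A,A]^d$, and the exponentials act componentwise. We write
\[
    S_k:=\E\big[(\btheta_k-\btheta^\star)(\btheta_k-\btheta^\star)^\top\big],\qquad \mu:=\E\big[U(e^U-e^{-U})\big],
\]
with $U$ uniform on $[-A,A]$. The excess prediction risk of $\btheta_k$ is $\tr(QS_k)$.

\subsection{The query model and the learning curve}

We allow $m\geq 1$ queries per sample. In round $\ell$, the statistician chooses $\bv_{\ell,1},\ldots,\bv_{\ell,m}\in\R^d$ and observes
\[
    Z_{\ell,i}=Y_\ell-\bX_\ell^\top\bv_{\ell,i},\qquad i=1,\ldots,m.
\]
Let $\mF_0$ be generated by external randomness, and let $\mF_\ell$ be generated by $\mF_0$ and the observations of the first $\ell$ rounds. The query vectors of round $\ell$ must be $\mF_{\ell-1}$-measurable, and an estimator based on $k$ rounds must be $\mF_k$-measurable. The model of \cite{SK23} is the case $m=2$, and \eqref{eq.hebb} is a procedure in that model.

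For $R>0$ define
\begin{align}
    T(x):=\log\frac{R^2}{x}+\sigma^2\Big(\frac1x-\frac1{R^2}\Big),\qquad x>0.
    \label{eq.T}
\end{align}
This function is decreasing, and its inverse $r:=T^{-1}$ solves \eqref{eq.ode}. Thus $T(x)$ is the time at which the curve $r$ reaches the level $x$. At $x=r(t)$ with $t\geq0$, both summands in \eqref{eq.T} are at most $t$ and one of them is at least $t/2$. Hence
\begin{align}
    R^2e^{-t}\vee\frac{1}{R^{-2}+t/\sigma^2}\ \leq\ r(t)\ \leq\ R^2e^{-t/2}\vee\frac{1}{R^{-2}+t/(2\sigma^2)}.
    \label{eq.r_bounds}
\end{align}

The first theorem concerns general designs. Case (i) is the setting of Theorem 1 in \cite{SK23}. Case (ii) uses a moment condition familiar from stochastic gradient descent \cite{BM13}.

\begin{thm}
\label{thm.hebb}
Let $\lambda:=\lambda_{\min}(Q)>0$ and $0<A\leq 1\wedge(\sigma/\sqrt d)$. There is a universal constant $c\in(0,1]$ such that statements (a) and (b) below hold in each of the following two cases.
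\begin{itemize}
\item[(i)] $M:=1\vee\max_i\E[X_i^4]<\infty$. In this case set $u_k:=d\|S_k\|$ and $h:=c\lambda^2/(Md^2)$.
\item[(ii)] $\tr(Q)\leq d$ and $\E[\|\bX\|^2\bX\bX^\top]\leq KdQ$ for some $K\geq1$. In this case set $u_k:=\tr(QS_k)$ and $h:=c\lambda^2/(Kd^2)$.
\end{itemize}
(a) For any integer $k_0\geq0$, the learning rates $\alpha_k=h/\big(\mu\lambda(4+h(k-k_0)_+)\big)$ give
\[
    u_k\leq e^{-hk_0/2}u_0+\frac{4\sigma^2}{4+h(k-k_0)}\qquad\text{for all }k\geq k_0.
\]
(b) If $u_0\leq R^2$, there is a sequence of learning rates, depending only on $R,\sigma,h,\mu,\lambda$, such that $u_k\leq r(hk/2)$ for all $k\geq0$.
\end{thm}

For a given number of rounds $k\geq1$, take $k_0=\lceil k/2\rceil$ in (a). Case (i) then reads
\[
    \|S_k\|\leq e^{-ck\lambda^2/(4Md^2)}\|S_0\|+\frac{8M}{c\lambda^2}\cdot\frac{\sigma^2d}{k}.
\]
If $\tr(Q)\leq d$, the excess risk is at most $d$ times this bound. In comparison with \cite{SK23}, the factor $\log^2(d)$ and the restrictions on $k$ and $d$ disappear, and the initial error decays exponentially. The condition $A\leq1$ is also used in the proof given there.

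From here on the design is $\bX\sim\mN(0,I_d)$. We study the minimax risk
\[
    \mR_k:=\inf\ \sup_{\|\btheta\|\leq R}\E_{\btheta}\big[\|\wh\btheta-\btheta\|^2\big],
\]
where the infimum runs over all query strategies and all estimators based on $k$ rounds. Let $\mR_k^{\mathrm{Hebb}}$ be the same quantity when the infimum runs only over the iterates $\btheta_k$ of \eqref{eq.hebb}, with arbitrary deterministic $\btheta_0$, $A>0$ and $\alpha_1,\ldots,\alpha_k$.

\begin{thm}
\label{thm.hebb_exact}
For all $d,k\geq1$ and $R,\sigma>0$,
\[
    r\Big(\frac{k}{2d^2}\Big)\leq\mR_k^{\mathrm{Hebb}}\leq r\Big(\frac{k}{2(d+2)^2}\Big).
\]
\end{thm}

\subsection{A procedure with the optimal constant}
\label{sec.optimal}

The constant that governs the query model is
\begin{align}
    \kappa_m:=\max_{0\leq z\leq1}\big\{(m+1)z-2z^2\big\}=
    \begin{cases}1/2,&m=1,\\ 9/8,&m=2,\\ m-1,&m\geq3.\end{cases}
    \label{eq.kappa}
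\end{align}
Note that $(m+1)/4\leq\kappa_m\leq m$. To attain it for $m\leq2$, one has to query at some distance from the current estimate. The variance of the residual then carries information as well.

Let $m\leq d$, let $\wt\btheta$ be the current estimate, and set $\bw:=\btheta-\wt\btheta$ and $s:=\sigma^2+\|\bw\|^2$. Let $\wh s>0$ be a guess for $s$, and put
\[
    (a,b^2):=(0,\wh s)\ \text{ if }m=1,\qquad (a,b^2):=\big(\tfrac23,\tfrac{\wh s}{3}\big)\ \text{ if }m=2,\qquad (a,b^2):=(1,0)\ \text{ if }m\geq3.
\]
Draw, uniformly at random, a sign $\omega$, an index $j$, and a set $\mI$ of $m-1$ indices different from $j$. Query $\bv:=\wt\btheta-b\omega\be_j$ and $\bv-\be_i$ for $i\in\mI$. The answers reveal $Z:=Y-\bX^\top\bv$ and $X_i$ for $i\in\mI$. Omitting a term if its weight $a$ or $1-a$ is zero, define
\[
    \bG:=a\,\frac{d}{m-1}\sum_{i\in\mI}ZX_i\be_i+(1-a)\,\frac{d\,\omega(Z^2-\wh s-b^2)}{2b}\,\be_j.
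\]

\begin{lem}
\label{lem.G}
For fixed $\wt\btheta$ and $\wh s$, we have $\E[\bG]=\bw$ and
\[
    \E\big[\|\bG\|^2\big]\leq\frac{d^2}{\kappa_m}\Big(\frac{s^2+\wh s^{\,2}}{2\wh s}+\frac{2\|\bw\|^2}{d}\Big).
\]
\end{lem}

The procedure works in blocks. In each block it spends a few rounds on estimating $s$, averages $\bG$ over the remaining rounds, and adds a multiple of the average to $\wt\btheta$. The tuning is given in Appendix \ref{app.opt}.

\begin{thm}
\label{thm.ub}
For all $1\leq m\leq d$, $k\geq1$ and $R,\sigma>0$,
\[
    \mR_k\leq r\bigg(\frac{\kappa_mk}{(1+C\sqrt{m/d}\,)\,d^2}\bigg).
\]
\end{thm}

\section{Lower bound for adaptive queries}
\label{sec.lb}

The next theorem is the main result. For $m=2$ it covers every dimension $d\geq2$.

\begin{thm}
\label{thm.lb}
For all $d\geq2$, $1\leq m\leq d/2+1$, $k\geq1$ and $R,\sigma>0$,
\begin{align}
    \mR_k\geq r\Big(\big(1+C(m/d)^{1/4}\big)\frac{\kappa_mk}{d^2}\Big).
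    \label{eq.lb}
\end{align}
Whenever $d\geq m+3$, we also have the explicit bound
\begin{align}
    \mR_k\geq r\Big(\frac{(m+1)k}{(d-m-2)^2}\Big).
    \label{eq.lb_explicit}
\end{align}
\end{thm}

\begin{cor}
\label{cor.minimax}
Let $d\geq2$ and $1\leq m\leq d/2+1$.
\begin{itemize}
\item[(i)] $T(\mR_k)\asymp mk/d^2$, with universal constants.
\item[(ii)] $T(\mR_k)=\big(1+O((m/d)^{1/4})\big)\kappa_mk/d^2$, uniformly in $k\geq1$ and $R,\sigma>0$.
\item[(iii)] For fixed $d,m,R,\sigma$, we have $k\mR_k\to\sigma^2d^2/\kappa_m$ as $k\to\infty$.
\end{itemize}
\end{cor}

For $m=2$, part (ii) is the formula in the abstract. Together with Theorem \ref{thm.hebb_exact}, it shows that the Hebbian rule needs $9/4+o(1)$ times as many samples as the best procedure, whatever the target accuracy.

By \eqref{eq.r_bounds}, the risk consists of the term $R^2\wedge\sigma^2d^2/k$ found in \cite{SK23} and of a term $R^2e^{-\Theta(k/d^2)}$. The second term can be much larger. Take $m=2$, $\sigma=1$ and $R^2=d$, so that the coefficients may all be of order one. For $k=\lfloor\gamma d^2\log(d)\rfloor$ with fixed $0<\gamma<8/9$, part (ii) gives
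\begin{align}
    \mR_k=d^{\,1-9\gamma/8+o(1)},
    \label{eq.burnin}
\end{align}
although $d^2\log(d)/k$ is bounded. An initial phase of order $d^2\log(d)$ is therefore necessary.

We now outline the proof. Let $\bw$ be the vector to $\btheta$ from the nearest point in the affine hull of the query vectors. The Fisher information matrix of one round has trace at most
\begin{align}
    \frac{m-1}{\sigma^2+\|\bw\|^2}+\frac{2\|\bw\|^2}{(\sigma^2+\|\bw\|^2)^2}.
    \label{eq.trace_informal}
\end{align}
This is at most $\kappa_m/\sigma^2$, which explains part (iii). For the initial phase we need to bound the Bayes average of $\|\bw\|^{-2}$. By Hardy's inequality, this average is at most about $d^{-2}$ times the Fisher information of the posterior. The information can therefore grow only by a factor $1+O(m/d^2)$ per round, and the van Trees inequality gives \eqref{eq.lb_explicit}.

To replace $m+1$ by $\kappa_m$, the second term in \eqref{eq.trace_informal} should count only the part of $\bw$ that the statistician has chosen on purpose. We achieve this by conditioning, in the analysis, on the projection of $\btheta$ onto a subspace $V$. The parameter then lies on a subsphere, and only information tangent to that subsphere matters. If a query is too strongly correlated with the remaining part of $\btheta$, we add its span to $V$, after which it carries no tangential information. This happens so rarely that $\dim V$ stays small compared with $d$.

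The lower bound, like the one in \cite{SK23}, is for Gaussian design. If $\bX\sim\mN(0,Q)$ with known invertible $Q$, a linear change of variables transfers Corollary \ref{cor.minimax} to the excess risk over $\{\btheta:\btheta^\top Q\btheta\leq R^2\}$. We do not know the best order of the remainder in part (ii). If $m$ is proportional to $d$, that part gives only the rate and not the constant.

\section{Minimax risk for nonadaptive queries}
\label{sec.na}

Call a strategy nonadaptive if all its query vectors are $\mF_0$-measurable, and let $\mR_k^{\mathrm{na}}$ be the minimax risk over such strategies. For $m=2$ and $d\geq6$, the rate $R^2\wedge d^2(R\vee\sigma)^2/k$ is given in \cite{SK23}. The same tools as before yield the constant.

\begin{thm}
\label{thm.na}
For all $m\geq1$, $d\geq2m+2$, $k\geq1$ and $R,\sigma>0$,
\[
    \frac{\kappa_mk}{d(d+2)(\sigma^2+R^2)}\leq\frac1{\mR_k^{\mathrm{na}}}-\frac1{R^2}\leq\big(1+C\sqrt{m/d}\,\big)\frac{\kappa_mk}{d^2(\sigma^2+R^2)}.
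\]
\end{thm}

In terms of $y=1/r$, equation \eqref{eq.ode} reads $y'=1/(\sigma^2+1/y)$. The nonadaptive risk corresponds to a single Euler step for this equation, in which the effective noise variance stays at its initial value $\sigma^2+R^2$. Adaptation replaces $R^2$ by the current error, and this accounts for the whole gain. For $m=2$, $\sigma=1$ and $R^2=d$, reaching risk one takes $(8/9+o(1))d^2\log(d)$ adaptive rounds and $(8/9+o(1))d^3$ nonadaptive rounds.

\section{Related literature}
\label{sec.lit}

The query model, the rule \eqref{eq.hebb} and its analysis through a recursion for $S_k$ are due to \cite{SK23}. A constant learning rate followed by a $1/k$ decay, as in Theorem \ref{thm.hebb}(a), is a standard device in stochastic optimization; see for instance \cite{Stich19}.

Forward gradient descent uses one directional derivative of the loss per sample, and this derivative can be computed from two queries. Bos and Schmidt-Hieber \cite{BSH24} proved the rate $d^2\log(d)/k$ for $k\gtrsim d^2\log(d)$. They asked whether a modified procedure could achieve this rate for smaller $k$ without a good initial value. By \eqref{eq.burnin}, no procedure based on one directional derivative per sample can do so. Dexheimer and Schmidt-Hieber \cite{DSH24} take $\ell$ forward gradient steps per sample. For bounded covariates they obtain the rate $d^2/((\ell\wedge d)k)$, with polynomial decay of the initial error. Their method can be run with $m=\ell+1$ queries, so Theorem \ref{thm.lb} shows that this rate cannot be beaten for Gaussian design and $\ell\leq d/2$.

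Lower bounds for derivative-free stochastic optimization include \cite{Shamir13,Duchi15}. For principal component analysis with two adaptive measurements per sample, \cite{SAR25} establishes a $d^2/k$ minimax rate. That lower bound, like the one in \cite{SK23}, comes from Assouad's lemma and vanishes with the noise level.

The van Trees inequality \cite{GL95}, its extension to manifolds \cite{Jupp10} and Hardy's inequality are classical. We prove the versions on spheres that we need. Bounding the trace of the Fisher information per observation is a known route to lower bounds under information constraints \cite{BHO20}. Xia and Yuan \cite{XY26} combine the posterior score on a sphere with a logarithmic Sobolev inequality to show that information grows at most linearly in a zeroth-order problem. Conditioning on projections and passing to residual subspheres also appears in memory--sample lower bounds for noiseless regression \cite{OAI26}. We are not aware of an earlier use of Hardy's inequality to bound the information in the next adaptive query by the accumulated Fisher information.

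\appendix

\section{Proofs for the upper bounds}

Throughout the Appendix we write $\kappa=\kappa_m$ and
\[
    \psi(y):=\frac{1}{\sigma^2+1/y},\qquad y>0.
\]
The function $\psi$ is increasing and concave, and $\psi(ty)\leq t\psi(y)$ for $t\geq1$.

\subsection{A scalar recursion}

For $h,x>0$ set
\[
    F_h(x):=\Big(\frac1x+\frac{h}{\sigma^2+x}\Big)^{-1},\qquad \beta_h(x):=\frac{hx}{hx+\sigma^2+x}\leq h.
\]
The function $F_h$ is increasing, and $1/F_h(1/y)=y+h\psi(y)$.

\begin{lem}
\label{lem.scalar}
Let $x_0:=R^2$ and $x_j:=F_h(x_{j-1})$ for $j\geq1$.
\begin{itemize}
\item[(i)] The minimum of $(1-\beta)^2x+\beta^2(\sigma^2+x)/h$ over $\beta\in\R$ is $F_h(x)$, attained at $\beta_h(x)$.
\item[(ii)] $r(jh)\leq x_j\leq r\big(jh/(1+h)\big)$.
\item[(iii)] If $u_0\leq R^2$ and $u_j\leq(1-\beta_j)^2u_{j-1}+\beta_j^2(\sigma^2+u_{j-1})/h$ with $\beta_j=\beta_h(x_{j-1})$, then $u_j\leq x_j$ for all $j$.
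\end{itemize}
\end{lem}

\begin{proof}
Part (i) is the minimization of a quadratic, and (iii) follows from (i) by induction. For (ii), note that the derivative of $y\mapsto T(1/y)$ is $1/\psi(y)$. Let $y=1/x$ and $y^+=y+h\psi(y)$. Then $y^+\leq(1+h)y$, so $\psi(y)\leq\psi(y^+)\leq(1+h)\psi(y)$. Therefore
\[
    T(F_h(x))-T(x)=\int_y^{y^+}\frac{dt}{\psi(t)}\in\Big[\frac h{1+h},\,h\Big].
\]
Summing these increments and using $T(R^2)=0$ gives (ii).
\end{proof}

\subsection{Proof of Theorem \ref{thm.hebb}}

Fix $k$ and drop it from the notation for $\bX_k,Y_k,\bU_k,\bU_k'$. Set
\[
    \bw:=\btheta_{k-1}-\btheta^\star,\quad Z:=Y-\bX^\top\btheta_{k-1},\quad \bDelta:=\bU-\bU',\quad \bH:=\frac{e^{\bU}-e^{-\bU}}{\mu},\quad \gamma:=2\mu\alpha_k.
\]
Expanding the squares in \eqref{eq.hebb} gives $\btheta_k=\btheta_{k-1}+\gamma\bg$, where $\bg=\bg_1-\bg_2$ and
\[
    \bg_1:=Z(\bX^\top\bDelta)\bH,\qquad \bg_2:=\tfrac12\big((\bX^\top\bU)^2-(\bX^\top\bU')^2\big)\bH.
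\]
Under $(\bU,\bU')\mapsto(-\bU,-\bU')$, the vector $\bg_1$ is even and $\bg_2$ is odd. Hence $\bg_2$ and $\bg_1\bg_2^\top$ have mean zero given $\bw$. Since $\E[\bH\bDelta^\top]=I$, we obtain $\E[\bg\,|\,\bw]=\E[Z\bX\,|\,\bw]=-Q\bw$. For every $A>0$ this yields
\begin{align}
    S_k=(I-\gamma Q)S_{k-1}(I-\gamma Q)+\gamma^2\big(\E[\bg_1\bg_1^\top]+\E[\bg_2\bg_2^\top]-QS_{k-1}Q\big).
    \label{eq.Sk}
\end{align}

Let $A\leq1$. Then $\mu\geq2A^2/3$ and $|H_i|\leq2\sinh(A)/\mu\leq4/A$. The coordinates of $\bU$ are independent, symmetric and bounded, and so are those of $\bH$. Khintchine's inequality therefore gives $\|\bx^\top\bU\|_{L^8}\leq CA\|\bx\|$ and $\|\ba^\top\bH\|_{L^4}\leq C\|\ba\|/A$ for fixed $\bx,\ba$. Applying the Cauchy--Schwarz inequality conditionally on $(\bX,Z)$, we find
\begin{align}
    \E[\bg_1\bg_1^\top]\leq C\,\E\big[(\sigma^2+\bX^\top S_{k-1}\bX)\|\bX\|^2\big]I,\qquad \E[\bg_2\bg_2^\top]\leq CA^2\,\E\big[\|\bX\|^4\big]I.
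    \label{eq.moments}
\end{align}

Put $\beta_k:=\gamma\lambda$ and suppose $0\leq\beta_k\leq h$. In case (i), $\lambda\leq\sqrt M$ and $\|Q\|\leq d\sqrt M$. In case (ii), $\lambda\leq1$ and $\|Q\|\leq d$. In both cases $h\leq1$ and $\gamma\|Q\|\leq1$, so that $0\leq I-\gamma Q\leq(1-\beta_k)I$.

In case (i) we have $\E\|\bX\|^2\leq Md$ and $\E\|\bX\|^4\leq Md^2$. As $A^2d\leq\sigma^2$, both matrices in \eqref{eq.moments} are bounded by $CMd(\sigma^2+u_{k-1})I$. We take spectral norms in \eqref{eq.Sk} and multiply by $d$. In case (ii) we have $\E[\bX^\top S_{k-1}\bX\|\bX\|^2]\leq Kd\,u_{k-1}$ and $\E\|\bX\|^4\leq Kd^2$, so both matrices are bounded by $CKd(\sigma^2+u_{k-1})I$. We multiply \eqref{eq.Sk} by $Q$ and take the trace. If $c$ is small enough, either case leads to
\begin{align}
    u_k\leq(1-\beta_k)^2u_{k-1}+\frac{\beta_k^2}{h}(\sigma^2+u_{k-1}).
    \label{eq.u_rec}
\end{align}
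Statement (b) follows from Lemma \ref{lem.scalar}, with $\alpha_k=\beta_h(x_{k-1})/(2\mu\lambda)$.

In (a) we have $\beta_k=2/n_k\leq h/2$, where $n_k:=4/h+(k-k_0)_+$. Thus \eqref{eq.u_rec} implies $u_k\leq(1-\beta_k)u_{k-1}+\beta_k^2\sigma^2/h$. Iterating up to $k_0$ gives $u_{k_0}\leq e^{-hk_0/2}u_0+\sigma^2/2$. For $k>k_0$, multiplying by $n_k(n_k-1)$ gives
\[
    n_k(n_k-1)u_k\leq n_{k-1}(n_{k-1}-1)u_{k-1}+4\sigma^2/h.
\]
Summing and using $n_{k_0}=4/h$, we obtain
\[
    u_k\leq e^{-hk_0/2}u_0+\frac{4\sigma^2}{h}\cdot\frac{(n_{k_0}-1)/2+k-k_0}{n_k(n_k-1)}\leq e^{-hk_0/2}u_0+\frac{4\sigma^2}{hn_k}.
\]
This is (a). \qed

\subsection{Proof of Theorem \ref{thm.hebb_exact}}

We keep the notation of the previous proof and set $u_k:=\tr(S_k)$, $a_1:=\E[\|\bDelta\|^2\|\bH\|^2]$ and $a_2:=\E\|\bg_2\|^2$. Given $\bw$ and $\bDelta$, the pair $(Z,\bX^\top\bDelta)$ is centered Gaussian. Hence
\[
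    \E\big[Z^2(\bX^\top\bDelta)^2\,\big|\,\bw,\bU,\bU'\big]=(\sigma^2+\|\bw\|^2)\|\bDelta\|^2+2(\bw^\top\bDelta)^2.
\]
By symmetry under sign changes and permutations of the coordinates, $\E[\|\bH\|^2\bDelta\bDelta^\top]=(a_1/d)I$. The trace of \eqref{eq.Sk} is therefore
\begin{align}
    u_k=(1-\gamma)^2u_{k-1}+\gamma^2\Big(a_1(\sigma^2+u_{k-1})+\Big(\frac{2a_1}{d}-1\Big)u_{k-1}+a_2\Big).
    \label{eq.exact_rec}
\end{align}
We have $a_1=\sum_{i,j}\big(\E[U_i^2H_j^2]+\E[U_i^2]\E[H_j^2]\big)$. Since $\E[U_iH_i]=1$, the Cauchy--Schwarz inequality shows that each summand is at least $2$. So $a_1\geq2d^2$ for every $A>0$. By Lemma \ref{lem.scalar}(i), it follows that $u_k\geq F_h(u_{k-1})$ with $h=1/(2d^2)$, whatever the learning rate. For any $\btheta_0$ there is a $\btheta^\star$ in the ball with $u_0\geq R^2$. Lemma \ref{lem.scalar}(ii) now gives the lower bound.

As $A\to0$, we have $AH_i-3U_i/A\to0$ uniformly. Hence $a_1\to2d^2+4d/5$, and $a_2\to0$ by \eqref{eq.moments}. Choose $A$ so small that $a_1(1+2/d)\leq2d^2+7d$ and $a_2\leq\sigma^2$. Then \eqref{eq.exact_rec} implies \eqref{eq.u_rec} with $\beta_k=\gamma$ and $1/h=2d^2+7d+1$. The upper bound follows from Lemma \ref{lem.scalar} with $\btheta_0=0$. \qed

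\subsection{Proofs of Lemma \ref{lem.G} and Theorem \ref{thm.ub}}
\label{app.opt}

\begin{proof}[Proof of Lemma \ref{lem.G}]
Given $(\omega,j,\mI)$, the variable $Z$ is centered normal with variance $s_\omega:=s+b^2+2b\omega w_j$, and $\E[ZX_i]=w_i$ for $i\in\mI$. Conditionally on $(j,\mI)$, averaging over $\omega$ gives
\begin{align*}
    \E[Z^2X_i^2]&=s+b^2+2w_i^2,\qquad \E[\omega(Z^2-\wh s-b^2)]=2bw_j,\\
    \E[(Z^2-\wh s-b^2)^2]&=\E\big[2s_\omega^2+(s_\omega-\wh s-b^2)^2\big]=2(s+b^2)^2+(s-\wh s)^2+12b^2w_j^2.
\end{align*}
Averaging over $(j,\mI)$ shows that $\E[\bG]=\bw$. The two terms of $\bG$ are orthogonal, so
\[
    \frac{\E\|\bG\|^2}{d^2}=\frac{a^2}{m-1}\Big(s+b^2+\frac{2\|\bw\|^2}{d}\Big)+(1-a)^2\Big(\frac{2(s+b^2)^2+(s-\wh s)^2}{4b^2}+\frac{3\|\bw\|^2}d\Big).
\]
For $m=1$, $m=2$ and $m\geq3$, respectively, the right hand side equals
\[
    2s+\frac{3(s-\wh s)^2}{4\wh s}+\frac{3\|\bw\|^2}{d},\qquad \frac{8s}9+\frac{(s-\wh s)^2}{4\wh s}+\frac{11\|\bw\|^2}{9d},\qquad \frac{s+2\|\bw\|^2/d}{m-1}.
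\]
Each of these is at most $\kappa^{-1}\big(s+(s-\wh s)^2/(2\wh s)+2\|\bw\|^2/d\big)$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.ub}]
We first construct a nonadaptive estimator. Take $\wt\btheta=0$ and $\wh s=\sigma^2+R^2\geq s$, and let $\overline\bG$ be the average of $\bG$ over $k$ rounds. Lemma \ref{lem.G} gives $\E\|\bG\|^2\leq d(d+2)(\sigma^2+R^2)/\kappa$. By Lemma \ref{lem.scalar}(i), the estimator $\beta_h(R^2)\overline\bG$ shows that
\begin{align}
    \mR_k\leq\mR_k^{\mathrm{na}}\leq F_h(R^2),\qquad h=\frac{\kappa k}{d(d+2)}.
    \label{eq.na_ub}
\end{align}
Let $p:=3+\lceil\sqrt{d/m}\,\rceil$, so that $4\vee\sqrt{d/m}\leq p\leq5\sqrt{d/m}$. If $k\leq p^3$, then $h\leq125\sqrt{m/d}$ in \eqref{eq.na_ub}, and the theorem follows from Lemma \ref{lem.scalar}(ii).

For $k>p^3$, start from $\wt\btheta=0$ and use blocks of $p+p^2$ rounds. In the first $p$ rounds of a block, query $\wt\btheta$ and let $\wh s$ be the mean of the squared answers. Given the past, $p\wh s/s$ has a $\chi^2_p$ distribution, so
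\begin{align}
    \E\Big[\frac{s^2+\wh s^{\,2}}{2\wh s}\,\Big|\,\wt\btheta\Big]=s\Big(1+\frac1{p-2}\Big).
    \label{eq.pilot}
\end{align}
Let $\overline\bG$ be the average of $\bG$ over the next $p^2$ rounds. At the end of block $j$, replace $\wt\btheta$ by $\wt\btheta+\beta_j\overline\bG$. By Lemma \ref{lem.G} and \eqref{eq.pilot}, the mean squared errors $u_j$ after $j$ blocks satisfy the recursion in Lemma \ref{lem.scalar}(iii) with
\[
    h=\frac{\kappa p^2}{d^2\big(1+\frac1{p-2}+\frac2d\big)}\leq\frac{25}d.
\]
We choose $\beta_j$ as in that lemma. The number $n$ of complete blocks satisfies
\[
    n\geq\frac{k}{p+p^2}-1\geq\frac k{p^2}\Big(1-\frac2p\Big)\geq\frac{k}{p^2(1+4/p)}.
\]
The final risk is at most $r(nh/(1+h))$. Since $1/p$ and $1/d$ are at most $\sqrt{m/d}$, the theorem follows.
\end{proof}

\section{Proofs for the lower bounds}

Fix a query strategy and an estimator $\wh\btheta$ with bounded risk on the ball. We put a prior on $\btheta$, independent of $\mF_0$, and bound the Bayes risk from below. From now on, $\E$ refers to the joint law of $\btheta$ and the data.

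\subsection{Score and Fisher information}

Let $\mA_\ell$ be the affine hull and $W_\ell$ the linear span of the query vectors in round $\ell$. Let $\Pi_\ell$ be the orthogonal projection onto the direction space of $\mA_\ell$. Its rank is at most $m-1$. Set
\[
    \bw_\ell:=(I-\Pi_\ell)(\btheta-\bv_{\ell,1}),\qquad s_\ell:=\sigma^2+\|\bw_\ell\|^2.
\]
Then $\|\bw_\ell\|=\dist(\btheta,\mA_\ell)$ and $\btheta-\bw_\ell\in\mA_\ell\subseteq W_\ell$.

Given $\mF_{\ell-1}$, the observations of round $\ell$ are equivalent to the pair $(\Pi_\ell\bX_\ell,Z_{\ell,1})$. The law of the first component does not depend on $\btheta$. Given that component, $Z_{\ell,1}$ is normal with mean $(\btheta-\bv_{\ell,1})^\top\Pi_\ell\bX_\ell$ and variance $s_\ell$. Let $q_\ell(\btheta)$ be this normal density evaluated at the data. The likelihood of the first $\ell$ rounds is proportional to $\prod_{i\leq\ell}q_i(\btheta)$, which is smooth and positive in $\btheta$. If $\zeta_\ell\sim\mN(0,1)$ denotes the standardized version of $Z_{\ell,1}$, then
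\[
    \bxi_\ell:=\nabla\log q_\ell(\btheta)=\frac{\zeta_\ell}{\sqrt{s_\ell}}\Pi_\ell\bX_\ell+\frac{\zeta_\ell^2-1}{s_\ell}\bw_\ell.
\]
Given $(\btheta,\mF_{\ell-1})$, this vector is centered with covariance matrix
\begin{align}
    J_\ell=\frac{\Pi_\ell}{s_\ell}+\frac{2\bw_\ell\bw_\ell^\top}{s_\ell^2}.
    \label{eq.J}
\end{align}
Taking $z=t/(t+x)$ in \eqref{eq.kappa} gives
\begin{align}
    \frac{m-1}{t+x}+\frac{2x}{(t+x)^2}\leq\frac{\kappa}{t}\qquad\text{for all }t>0,\ x\geq0.
    \label{eq.kappa_ineq}
\end{align}
The score $\bXi_\ell:=\sum_{i\leq\ell}\bxi_i$ therefore satisfies
\begin{align}
    \E\|\bXi_\ell\|^2=\sum_{i\leq\ell}\E\tr(J_i)\leq\frac{\kappa\ell}{\sigma^2}.
    \label{eq.total_info}
\end{align}

\subsection{Inequalities on subspheres}

Unless stated otherwise, the prior is uniform on the sphere $\{\|\btheta\|=R\}$. Set $D:=d-2$. All random subspaces below have deterministic dimension. For a subspace $V$, let $P_V$ be the orthogonal projection onto $(V+\R\btheta)^\perp$, and put
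\[
    \rho_V:=\dist(\btheta,V),\qquad \psi_V:=\psi(\rho_V^{-2})=\frac1{\sigma^2+\rho_V^2}.
\]
For an $\mF_\ell$-measurable $V$ with $\dim V\leq d-3$, define
\[
    \Phi_\ell(V):=\E\Big[\|P_V\bXi_\ell\|^2+\frac{(D-\dim V)^2}{\rho_V^2}\Big].
\]
If $V$ is $\mF_{\ell-1}$-measurable, then $\bxi_\ell$ is conditionally centered and
\begin{align}
    \Phi_\ell(V)=\Phi_{\ell-1}(V)+\E\tr(P_VJ_\ell).
    \label{eq.increment}
\end{align}

Let $V$ be $\mF_\ell$-measurable with $\dim V\leq d-2$, and write $\btheta=\btheta_V+\bx$ with $\btheta_V\in V$ and $\bx\in V^\perp$. Let $\E_V$ denote the conditional expectation given $(\mF_\ell,\btheta_V)$. Under this conditioning, $\bx$ lies on the sphere of radius $\rho_V$ in $V^\perp$, which has dimension $d-1-\dim V$. The projection onto its tangent space is $P_V$. The density of $\bx$ with respect to the uniform measure is proportional to the likelihood, so its logarithm has spherical gradient $P_V\bXi_\ell$. Integration by parts on this sphere gives
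\begin{align}
    \E_V\big[\langle\bXi_\ell,\bphi\rangle+\dv\bphi\big]=0
    \label{eq.ibp}
\end{align}
for every tangent vector field $\bphi$ in the Sobolev space $W^{1,1}$. Here $\dv$ is the divergence on the sphere.

\begin{lem}[van Trees inequality]
\label{lem.vt}
Let $V$ be $\mF_k$-measurable and $n:=d-1-\dim V\geq1$. Then
\[
    \E\|\wh\btheta-\btheta\|^2\geq\frac{n^2}{\E\big[\|P_V\bXi_k\|^2+n^2\rho_V^{-2}\big]}.
\]
If $\dim V\leq d-3$, it follows that $\E\|\wh\btheta-\btheta\|^2\geq(D-\dim V)^2/\Phi_k(V)$.
\end{lem}

\begin{proof}
We may assume that the denominator is finite. For a fixed vector $\ba$, we have $\dv(P_V\ba)=-n\langle\ba,\bx\rangle/\rho_V^2$. By \eqref{eq.ibp}, the vector $\bt:=P_V\bXi_k-n\bx/\rho_V^2$ satisfies $\E_V[\bt]=0$. Moreover, $\langle\bt,\btheta\rangle=-n$ and $\|\bt\|^2=\|P_V\bXi_k\|^2+n^2\rho_V^{-2}$. Hence $n=\E\langle\bt,\wh\btheta-\btheta\rangle$, and the Cauchy--Schwarz inequality gives the first claim. The second follows from $D-\dim V=n-1$.
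\end{proof}

\begin{lem}[Hardy inequality]
\label{lem.hardy}
Let $V\subseteq V'$ be $\mF_\ell$-measurable with $\dim V'\leq d-3$. Then $\Phi_\ell(V')\leq\Phi_\ell(V)$. In particular,
\[
    \E[\rho_{V'}^{-2}]\leq\frac{\Phi_\ell(V)}{(D-\dim V')^2}.
\]
\end{lem}

\begin{proof}
Let $\nu:=D-\dim V$ and $\nu':=D-\dim V'\geq1$. Let $\bz$ be the projection of $\btheta$ onto $(V')^\perp$, so that $\|\bz\|=\rho_{V'}$. The function $\log(\|\bz\|/\|\bx\|)$ of $\bx\in V^\perp$ is homogeneous of degree zero. Its spherical gradient and Laplacian therefore agree with the Euclidean ones. Since $V^\perp$ and $(V')^\perp$ have dimensions $\nu+2$ and $\nu'+2$, the gradient $\bphi$ satisfies
\begin{align}
    \bphi=\frac{\bz}{\rho_{V'}^2}-\frac{\bx}{\rho_V^2},\qquad \|\bphi\|^2=\frac1{\rho_{V'}^2}-\frac1{\rho_V^2},\qquad \dv\bphi=\frac{\nu'}{\rho_{V'}^2}-\frac{\nu}{\rho_V^2}.
    \label{eq.phi}
\end{align}
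The singular set $\{\bz=0\}$ is empty or has codimension $\nu'+2\geq3$ in the sphere. Thus $\bphi\in W^{1,1}\cap L^2$, and \eqref{eq.ibp} applies.

The vector $\bphi$ is orthogonal to $V+\R\btheta$ and belongs to $V'+\R\btheta$. So it lies in the range of the orthogonal projection $P_V-P_{V'}$, and
\[
    \|P_V\bXi_\ell\|^2-\|P_{V'}\bXi_\ell\|^2=\|(P_V-P_{V'})\bXi_\ell\|^2\geq-2\nu'\langle\bXi_\ell,\bphi\rangle-\nu'^2\|\bphi\|^2.
\]
By \eqref{eq.ibp} and \eqref{eq.phi}, the conditional expectation of the right hand side is
\[
    \E_V\Big[\frac{\nu'^2}{\rho_{V'}^2}-\frac{2\nu\nu'-\nu'^2}{\rho_V^2}\Big]\geq\E_V\Big[\frac{\nu'^2}{\rho_{V'}^2}-\frac{\nu^2}{\rho_V^2}\Big].
\]
Rearranging and taking expectations proves the lemma.
\end{proof}

\begin{lem}
\label{lem.one_round}
Let $V'$ be a proper subspace of $\R^d$ that contains $V+W_\ell$. Then, almost surely,
\begin{itemize}
\item[(i)] $\tr(J_\ell)\leq(m+1)\psi_{V'}$;
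\item[(ii)] $\tr(P_{V'}J_\ell)=0$;
\item[(iii)] $\tr(P_VJ_\ell)\leq\kappa\big[(1+\eta)\psi_V+10\eta^{-1}(\psi_{V'}-\psi_V)\big]$ for all $0<\eta\leq1$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\bx,\bz,\bphi$ be as in the previous proof. Since $\btheta-\bw_\ell\in V'$, we can write $\bw_\ell=\bz+\bb$ with $\bb\in V'$. Then $s_\ell=\sigma^2+\rho_{V'}^2+\|\bb\|^2$, and (i) follows from \eqref{eq.J}. The range of $J_\ell$ lies in $V'+\R\btheta$, which gives (ii).

For (iii), observe that $P_V\bz=\rho_{V'}^2\bphi$. By \eqref{eq.phi}, and because $t\mapsto t/(\sigma^2+t)$ is increasing,
\[
    \frac{\|P_V\bz\|^2}{s_\ell^2}\leq\frac{\rho_{V'}^2}{\sigma^2+\rho_{V'}^2}\cdot\frac{\rho_V^2-\rho_{V'}^2}{\rho_V^2(\sigma^2+\rho_{V'}^2)}\leq\frac{\rho_V^2-\rho_{V'}^2}{(\sigma^2+\rho_V^2)(\sigma^2+\rho_{V'}^2)}=\psi_{V'}-\psi_V.
\]
Now use $\|P_V\bw_\ell\|^2\leq(1+\eta)\|\bb\|^2+(1+\eta^{-1})\|P_V\bz\|^2$, and apply \eqref{eq.kappa_ineq} with $t=\sigma^2+\rho_{V'}^2$ and $x=\|\bb\|^2$. This gives
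\[
    \tr(P_VJ_\ell)\leq(1+\eta)\Big(\frac{m-1}{s_\ell}+\frac{2\|\bb\|^2}{s_\ell^2}\Big)+\frac4\eta(\psi_{V'}-\psi_V)\leq(1+\eta)\kappa\psi_{V'}+\frac4\eta(\psi_{V'}-\psi_V).
\]
The claim follows because $\kappa\geq1/2$ implies $(1+\eta)\kappa+4/\eta\leq10\kappa/\eta$.
\end{proof}

We write $V^{+\ell}$ for the subspace of dimension exactly $\dim V+m$ that is obtained from $V+W_\ell$ by adding standard basis vectors in their natural order. It is $\mF_{\ell-1}$-measurable whenever $V$ is.

\subsection{Proof of Theorem \ref{thm.lb}}

{\it Step 1: The explicit bound.} Let $d\geq m+3$ and $\varphi_\ell:=\Phi_\ell(\{0\})/D^2$, so that $\varphi_0=R^{-2}$. Take $V'=\{0\}^{+\ell}$. Jensen's inequality and Lemma \ref{lem.hardy} at time $\ell-1$ give
\[
    \E[\psi_{V'}]\leq\psi\Big(\frac{D^2\varphi_{\ell-1}}{(D-m)^2}\Big)\leq\frac{D^2}{(D-m)^2}\psi(\varphi_{\ell-1}).
\]
By \eqref{eq.increment} and Lemma \ref{lem.one_round}(i), we get $\varphi_\ell\leq\varphi_{\ell-1}+h\psi(\varphi_{\ell-1})$ with $h=(m+1)/(D-m)^2$. Lemmas \ref{lem.vt} and \ref{lem.scalar}(ii) now give $\E\|\wh\btheta-\btheta\|^2\geq1/\varphi_k\geq r(hk)$. This is \eqref{eq.lb_explicit}.

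\medskip
{\it Step 2: The sharp constant.} Suppose that $d\geq3$ and $\eta:=(m/D)^{1/4}\leq1/20$. Define
\[
    h:=\frac{1+47\eta}{1-10\eta}\cdot\frac{\kappa}{D^2},\qquad y_0:=R^{-2},\qquad y_\ell:=y_{\ell-1}+h\psi(y_{\ell-1}).
\]
Then $h\leq(1+114\eta)\kappa/D^2\leq1$. We prove the following statement by induction on $k$.
\begin{itemize}
\item[$(\mathrm C_k)$] There is an $\mF_k$-measurable subspace $V_k^*$ of dimension $j_k\leq D/4$ with $\Phi_k(V_k^*)\leq(D-j_k)^2y_k$.
\end{itemize}
By Lemmas \ref{lem.vt} and \ref{lem.scalar}(ii), $(\mathrm C_k)$ implies $\E\|\wh\btheta-\btheta\|^2\geq1/y_k\geq r(hk)$. This is \eqref{eq.lb} in the present case.

Statement $(\mathrm C_0)$ holds with $V_0^*=\{0\}$. Let $k\geq1$ and assume $(\mathrm C_0),\ldots,(\mathrm C_{k-1})$. Let $\ell<k$, and let $V$ be $\mF_\ell$-measurable of dimension $j\leq D/4$. Apply Lemma \ref{lem.hardy} to $V_\ell^*$ and a subspace of dimension $j_\ell+j$ that contains $V_\ell^*+V$. We obtain
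\[
    \E[\rho_V^{-2}]\leq\Big(\frac{D-j_\ell}{D-j_\ell-j}\Big)^2y_\ell\leq\Big(1+\frac{2j}D\Big)^2y_\ell\leq\Big(1+\frac{5j}D\Big)y_\ell.
\]
By Jensen's inequality,
\begin{align}
    \E[\psi_V]\leq\Big(1+\frac{5\dim V}{D}\Big)\psi(y_\ell).
    \label{eq.key}
\end{align}

Let $\ell_0$ be the largest index with $y_{\ell_0}-y_0\leq\eta(y_k-y_0)$, and note that $\ell_0<k$. For $\ell>\ell_0$ we have $y_{\ell-1}\geq y_\ell/2\geq\eta y_k/2$, and hence
\begin{align}
    \psi(y_{\ell-1})\geq\frac\eta2\,\psi(y_k).
    \label{eq.window}
\end{align}

{\it The rounds up to $\ell_0$.} For these rounds a crude bound suffices. Lemma \ref{lem.one_round}(i) and \eqref{eq.key}, both applied to $\{0\}^{+\ell}$, give
\[
    \E\tr(J_\ell)\leq2(m+1)\psi(y_{\ell-1})\leq8\kappa\psi(y_{\ell-1})\leq8D^2(y_\ell-y_{\ell-1}).
\]
Summing in \eqref{eq.increment}, we find
\begin{align}
    \Phi_{\ell_0}(\{0\})\leq D^2\big(y_0+8\eta(y_k-y_0)\big).
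    \label{eq.early}
\end{align}

{\it Construction of the subspace.} Set $V_{\ell_0}:=\{0\}$. For $\ell=\ell_0+1,\ldots,k$, put $V_\ell':=V_{\ell-1}^{+\ell}$ and
\[
    V_\ell:=\begin{cases}V_\ell',&\text{if }\ \E[\psi_{V_\ell'}]-\E[\psi_{V_{\ell-1}}]>2\eta^3\psi(y_k),\\ V_{\ell-1},&\text{otherwise.}\end{cases}
\]
The condition compares deterministic numbers. So $V_\ell$ has deterministic dimension and is $\mF_{\ell-1}$-measurable. Let $N_\ell$ be the number of enlargements up to round $\ell$, so that $\dim V_\ell=mN_\ell=\eta^4DN_\ell$. We claim that
\begin{align}
    \dim V_\ell\leq\eta D\Big(1-\frac{y_0}{y_k}\Big),\qquad \ell=\ell_0,\ldots,k.
    \label{eq.dim}
\end{align}
Suppose that this holds for $\ell-1$. Then $\dim V_\ell\leq\dim V_\ell'\leq(\eta+\eta^4)D\leq D/4$, so \eqref{eq.key} applies to $V_\ell$ at time $\ell-1$. The sequence $\E[\psi_{V_\ell}]$ starts at $\psi(y_0)$ and grows by more than $2\eta^3\psi(y_k)$ with every enlargement. Therefore
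\[
    \psi(y_0)+2\eta^3N_\ell\,\psi(y_k)\leq\E[\psi_{V_\ell}]\leq(1+5\eta^4N_\ell)\,\psi(y_k).
\]
As $5\eta\leq1$, this gives $\eta^3N_\ell\leq1-\psi(y_0)/\psi(y_k)\leq1-y_0/y_k$. This proves \eqref{eq.dim}.

{\it The rounds after $\ell_0$.} If the subspace is enlarged in round $\ell$, then \eqref{eq.increment}, Lemma \ref{lem.one_round}(ii) and Lemma \ref{lem.hardy} give
\[
    \Phi_\ell(V_\ell)=\Phi_{\ell-1}(V_\ell)\leq\Phi_{\ell-1}(V_{\ell-1}).
\]
Otherwise $V_\ell=V_{\ell-1}$. In that case Lemma \ref{lem.one_round}(iii) with $V'=V_\ell'$, together with \eqref{eq.key}, \eqref{eq.dim} and \eqref{eq.window}, gives
\begin{align*}
    \Phi_\ell(V_\ell)-\Phi_{\ell-1}(V_{\ell-1})&\leq\kappa\big[(1+\eta)(1+5\eta)\psi(y_{\ell-1})+20\eta^2\psi(y_k)\big]\\
    &\leq(1+47\eta)\,\kappa\psi(y_{\ell-1})=(1-10\eta)D^2(y_\ell-y_{\ell-1}).
\end{align*}
We add these increments to \eqref{eq.early} and use \eqref{eq.dim} once more:
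\[
    \Phi_k(V_k)\leq D^2\big(y_k-2\eta(y_k-y_0)\big)\leq D^2y_k\Big(1-\frac{2\dim V_k}D\Big)\leq(D-\dim V_k)^2y_k.
\]
Thus $(\mathrm C_k)$ holds with $V_k^*=V_k$.

\medskip
{\it Step 3: Reduction to bounded dimension.} In all cases not covered by Step 2, we have $m/d\geq1/(20^4+2)$. Since $\kappa\geq m/4$, it is then enough to prove $T(\mR_k)\leq Cmk/d^2$. For $d\geq12$ this follows from Step 1, because $d-m-2\geq d/2-3\geq d/4$.

It remains to show that $T(\mR_k)\leq Ck$ for $2\leq d\leq11$ and $m\leq d$. We treat the two summands of \eqref{eq.T} separately. Lemma \ref{lem.vt} with $V=\{0\}$ and \eqref{eq.total_info} give
\[
    \sigma^2\Big(\frac1{\mR_k}-\frac1{R^2}\Big)\leq\frac{\kappa k}{(d-1)^2}.
\]
Step 4 shows that $\log(R^2/\mR_k)\leq C(k+1)$, which completes the proof.

\medskip
{\it Step 4: Bounded dimension.} In this step constants may depend on $d$, which takes only finitely many values. By scaling we may assume $R=1$. We now use a fixed prior density $f_0^2$, where $f_0\geq0$ is smooth and supported in the unit ball. Let $f_\ell^2$ be the posterior density given $\mF_\ell$, and set
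\[
    [f]^2:=\iint\frac{(f(\bx)-f(\by))^2}{\|\bx-\by\|^{d+1/2}}\,d\bx\,d\by.
\]
This is a constant multiple of $\int\|\bm\tau\|^{1/2}|\wh f(\bm\tau)|^2d\bm\tau$, where $\wh f$ is the Fourier transform. The one-dimensional fractional Hardy inequality \cite{Herbst77,FS08} states that
\[
    \int_\R|t|^{-1/2}g(t)^2\,dt\leq C\int_\R|\tau|^{1/2}|\wh g(\tau)|^2\,d\tau\qquad\text{for all }g\in C_c^\infty(\R).
\]
Any affine subspace $\mA\neq\R^d$ lies in a hyperplane. We apply the inequality on the lines normal to that hyperplane and use Plancherel's identity in the other variables. This gives
\begin{align}
    \int f(\bx)^2\dist(\bx,\mA)^{-1/2}\,d\bx\leq C[f]^2\qquad\text{for all }f\in C_c^\infty(\R^d).
    \label{eq.frac}
\end{align}

Condition on $\mF_{\ell-1}$ and write $f=f_{\ell-1}$. Let $p_{\bx}$ be the density of the observations of round $\ell$ under the parameter $\bx$, and let $\mathrm H(\bx,\by)^2:=\int(\sqrt{p_{\bx}}-\sqrt{p_{\by}})^2\leq2$. By \eqref{eq.J}, the Fisher information at $\bx$ has norm at most $(m+1)/\dist(\bx,\mA_\ell)^2$. If $\|\bx-\by\|\leq\dist(\bx,\mA_\ell)/2$, we integrate the derivative of $\sqrt p$ along the segment from $\bx$ to $\by$. Otherwise we use $\mathrm H^2\leq2$. In both cases
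\[
    \mathrm H(\bx,\by)^2\leq C\Big(1\wedge\frac{\|\bx-\by\|^2}{\dist(\bx,\mA_\ell)^2}\Big),\qquad\text{so that}\qquad\int\frac{\mathrm H(\bx,\by)^2}{\|\bx-\by\|^{d+1/2}}\,d\by\leq\frac{C}{\dist(\bx,\mA_\ell)^{1/2}}.
\]
Integrating over the observations gives the identity
\[
    \int\big(f(\bx)\sqrt{p_{\bx}}-f(\by)\sqrt{p_{\by}}\big)^2=(f(\bx)-f(\by))^2+f(\bx)f(\by)\mathrm H(\bx,\by)^2.
\]
We combine it with Bayes' formula, the bound $2f(\bx)f(\by)\leq f(\bx)^2+f(\by)^2$ and the symmetry of $\mathrm H$. Since $\mA_\ell\neq\R^d$, inequality \eqref{eq.frac} then yields
\[
    \E\big[[f_\ell]^2\,\big|\,\mF_{\ell-1}\big]\leq[f]^2+\iint\frac{f(\bx)^2\,\mathrm H(\bx,\by)^2}{\|\bx-\by\|^{d+1/2}}\,d\bx\,d\by\leq C[f_{\ell-1}]^2.
\]
Hence $\E\big[[f_k]^2\big]\leq C^{k+1}$. Finally, Jensen's inequality and \eqref{eq.frac} with $\mA=\{\wh\btheta\}$ give
\[
    \big(\E\|\wh\btheta-\btheta\|^2\big)^{-1/4}\leq\E\big[\|\wh\btheta-\btheta\|^{-1/2}\big]\leq C\,\E\big[[f_k]^2\big]\leq C^{k+2}.
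\]
This is the bound required in Step 3. \qed

\subsection{Proofs of Corollary \ref{cor.minimax} and Theorem \ref{thm.na}}

\begin{proof}[Proof of Corollary \ref{cor.minimax}]
Parts (i) and (ii) follow by applying $T$ to the bounds in Theorems \ref{thm.ub} and \ref{thm.lb}.

For the lower bound in (iii), use a fixed prior density $f_0^2$, with $f_0$ smooth and supported in the ball of radius $R$. The classical van Trees inequality \cite{GL95} and \eqref{eq.total_info} give
\[
    \E\|\wh\btheta-\btheta\|^2\geq\frac{d^2}{4\int\|\nabla f_0\|^2+\E\|\bXi_k\|^2}\geq\frac{d^2}{4\int\|\nabla f_0\|^2+\kappa k/\sigma^2}.
\]
For the upper bound, let $p=\lfloor\sqrt k\rfloor$. By Theorem \ref{thm.ub}, the first $p$ rounds yield an estimator $\wt\btheta$ with maximal risk $o(1)$. Use the next $p$ rounds to compute $\wh s$ as in \eqref{eq.pilot}, and let $\overline\bG$ be the average of $\bG$ over the remaining $k-2p$ rounds. By Lemma \ref{lem.G}, the risk of $\wt\btheta+\overline\bG$ is at most $d^2(\sigma^2+o(1))/(\kappa(k-2p))$, uniformly over the ball.
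\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.na}]
The first inequality is \eqref{eq.na_ub}. For the second, take the uniform prior on the sphere. For a nonadaptive strategy, $V'=\{0\}^{+\ell}$ is $\mF_0$-measurable. Since $m\leq D/2$, Lemma \ref{lem.hardy} at time zero and Jensen's inequality give
\[
    \E[\psi_{V'}]\leq\frac{D^2}{(D-m)^2}\,\psi(R^{-2})\leq\Big(1+\frac{6m}D\Big)\frac1{\sigma^2+R^2}.
\]
Lemma \ref{lem.one_round}(iii) with $V=\{0\}$ and $\eta=\sqrt{m/D}$ then shows that $\E\tr(P_{\{0\}}J_\ell)\leq(1+61\eta)\kappa/(\sigma^2+R^2)$ in every round. By Lemma \ref{lem.vt},
\[
    \frac1{\E\|\wh\btheta-\btheta\|^2}\leq\frac1{R^2}+\frac{(1+61\eta)\kappa k}{(d-1)^2(\sigma^2+R^2)},
\]
and the theorem follows.
\end{proof}

\end{document}
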